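\documentclass[letterpaper,11pt]{article}
\usepackage{times}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Succinct Sampling on Streams by a Backward Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sliding window, elements enter at one end and expire at the other, and a basic task is to keep $k$ uniform samples of those that remain. Braverman, Ostrovsky and Zaniolo proved that this can be done exactly and within optimal worst-case memory: $O(k)$ words for windows of fixed size, and $O(k\log n)$ words for timestamp-based windows that currently hold $n$ elements. Their theorem covers sampling with and without replacement, and disjoint windows receive independent samples.

We give a shorter proof in which one data structure serves all four variants. Adjacent buckets are merged whenever their union is small, and a query runs reservoir sampling over the buckets from newest to oldest. The unknown window size is handled by a one-line unbiased estimate, a closed form of a coin from the original proof. Independence follows from the same calculation as uniformity. The timestamp bound comes out in the form $O(k\log(2+n/k))$, which is tight for all $k\le n$.
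\end{abstract}

\section{Introduction}

A \emph{data stream} is a sequence of elements that an algorithm reads once, in order. In the \emph{sliding window} model only the most recent elements matter. They are called \emph{active} and form the \emph{window}; the others have \emph{expired}. A \emph{sequence-based} window consists of the last $n$ elements for a given $n$, or of the whole stream while it is shorter than that. In a \emph{timestamp-based} window, each element $p$ carries its arrival time $T(p)$, and it is active at time $t$ if $t-T(p)<t_0$ for a given $t_0$. Many elements may share a timestamp. In this model $n$ denotes the current number of active elements, which the algorithm does not know.

\subsection{The question and the results}

A \emph{$k$-sample with replacement} consists of $k$ independent uniform elements of the window. A \emph{$k$-sample without replacement} is a uniform $k$-element subset of the window. The question is how much memory an algorithm needs if it must be able to return an exact $k$-sample at every moment.

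\subsubsection{History of sampling on sliding windows}

When nothing expires, reservoir sampling, as presented by Vitter \cite{vitter}, uses $O(k)$ words. Babcock, Datar and Motwani \cite{bdm} treated sliding windows, with expected memory $O(k)$ in the sequence-based model and $O(k\log n)$ in the timestamp-based model. Braverman, Ostrovsky and Zaniolo \cite{boz} achieved these bounds in the worst case. They call a sampler an \emph{$S^3$ algorithm} (succinct sampling on streams) if its worst-case memory is optimal and its samples for disjoint windows are independent. They also proved an $\Omega(\log n)$ lower bound for timestamp-based windows, and Gemulla and Lehner \cite{gl} gave a lower bound for general $k$.

\subsubsection{Our contribution}

We reprove the theorem of \cite{boz} in full: $S^3$ algorithms exist in both models, with and without replacement (Theorems \ref{th:with} and \ref{th:without}, and Lemma \ref{lm:lower}). No outside result is assumed. The contribution is the proof, which is simpler in four respects. Numbers below refer to the arXiv version of \cite{boz}.

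\begin{enumerate}
\item One greedy merge rule replaces the recursive $\zeta$-decomposition, its increment operator, and the seven-case argument that maintains it (Lemmas 4.1 and 4.2 there).
\item A query treats all buckets alike and never asks whether a bucket is partly expired. One formula and the usual reservoir induction replace a chain of three auxiliary random variables (Lemmas 4.3--4.5).
\item The same buckets serve all four variants. This removes the two separate sequence-based algorithms (Sections 2 and 3) and the $k$ delayed decompositions (Lemma 5.1).
\item The analysis involves only active elements, so it remains valid after conditioning on everything that preceded the window. This gives independence at once.
\end{enumerate}

Two ideas of \cite{boz} remain. The first is to keep a second sample in each bucket and exploit a telescoping sum. Indeed, our timestamp-based acceptance probability equals the probability, given the second sample, that their variable $X$ is $1$. The second is to build a sample without replacement from samples that omit the newest few elements.

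\subsection{The backward scan -- high-level ideas}

Reservoir sampling can absorb a whole bucket in one step. Suppose that $Z$ is uniform on the $\beta$ newest elements, and that $R$ is uniform on the bucket formed by the next $\alpha$ elements. Let $m$ be the number of active elements among all $\alpha+\beta$. If $R$ is active, replace $Z$ by $R$ with probability $\alpha/m$. Then $Z$ is uniform on the $m$ active elements.

With timestamps we do not know $m$. However, the acceptance probability may be random, as long as its \emph{mean} is $\alpha/m$. Now
\begin{equation}\label{eq:tel}
\frac1m=\frac1\beta-\sum_{q=\beta+1}^{m}\frac1{q(q-1)},
\end{equation}
and the sum has one term for each active element of the bucket. A second uniform element of the bucket therefore estimates it without bias. The resulting estimate of $\alpha/m$ lies in $[0,1]$ when $\alpha\le\beta$. This condition lets the buckets grow geometrically, so logarithmically many suffice.

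\subsection{Related work}

Our merge rule is a variant of the exponential histograms of Datar, Gionis, Indyk and Motwani \cite{dgim} and the smooth histograms of Braverman and Ostrovsky \cite{bo}. Reservoir sampling in reverse order, over single elements and with memory bounded in expectation, was used by Tangwongsan and Tirthapura \cite{tt} and by Blank, Cabello, Hajiaghayi, Krauthgamer, Mahabadi, Nusser, Phillips and Sauer \cite{blank}. The step that removes repetitions is Floyd's algorithm \cite{floyd}; Zhang \cite{zhang} spells out the bijection behind it.

Hu, Qiao and Tao \cite{hqt} studied window sampling in external memory. Tao, Hu and Qiao \cite{thq} combined optimal space with constant worst-case update time and with independence for slightly overlapping windows. We do not pursue those further goals, and we claim no novelty for our memory bounds. We compare with \cite{boz} because it is the most direct proof of the theorem known to us.

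\subsection{Roadmap and notations}

The newest element has \emph{age} $1$, the one before it has age $2$, and so on. Every stored element is kept with its age and timestamp, so in either model we can test whether it is active. Memory is counted in words, each holding an element, a timestamp or a counter. As usual, the stream and the query times do not depend on the algorithm's coins, and a coin may have any rational bias.

The \emph{history} of a query is the outcome of all random choices made before the oldest element of its window arrived. \emph{Throughout Sections \ref{sec:with} and \ref{sec:without}, probabilities concerning a query's samples are conditioned on an arbitrary fixed history.}

Section \ref{sec:with} treats sampling with replacement, Section \ref{sec:without} treats sampling without replacement, and Section \ref{sec:app} notes applications. Two known arguments, the lower bound and Floyd's step, are proved in the appendix.

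\section{$\textbf{S}^3$ Algorithm With Replacement for Both Window Models}\label{sec:with}

\subsection{Notations}

The $2k$ newest elements are stored in a \emph{buffer}. Older elements are grouped into \emph{buckets}. A bucket consists of the elements of ages $\beta+1,\dots,\beta+\alpha$, so $\alpha$ is its size and $\beta$ is the number of newer elements. We call it \emph{small} if
\[
\alpha\le n-k\quad\text{(sequence-based)},\qquad\qquad
\alpha\le \beta-k\quad\text{(timestamp-based)}.
\]
Since $\beta$ only grows, a small bucket stays small. For each bucket we store its size, its newest element, and $2k$ of its elements $R_0,Q_0,\dots,R_{k-1},Q_{k-1}$, called its \emph{samples}.

\subsection{Greedy decomposition}

After each arrival, and whenever the clock advances, we perform three steps.
\begin{enumerate}
\item An element that leaves the buffer becomes a bucket of size one and serves as all its samples.
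\item Every bucket whose newest element has expired is discarded.
\item While some two adjacent buckets have a small union, the newest such pair is merged. Each sample of the union is copied from the corresponding sample of one of the two parts. The part is chosen with probability proportional to its size, by a separate coin for each sample.
\end{enumerate}
Thus the buckets follow the buffer without gaps, cover all active elements outside it, and each contain an active element. Their boundaries depend only on the stream.

\begin{lemma}\label{lm:count}
Every bucket is small. There are at most two buckets in the sequence-based model and $O(\log(2+n/k))$ in the timestamp-based model.
\end{lemma}

\begin{proof}
A new bucket that survives step 2 has $\alpha=1$ and $2k\le\beta<n$, so it is small. Step 3 creates only small buckets.

Let $2k=\beta_1<\dots<\beta_r<n$ be the values of $\beta$ for the current buckets. For $i\le r-2$, the union of buckets $i$ and $i+1$ has size $\beta_{i+2}-\beta_i$ and is not small. In the sequence-based model this is impossible, because $\beta_{i+2}-\beta_i<n-2k$; hence $r\le2$. In the timestamp-based model it means that $\beta_{i+2}-k>2(\beta_i-k)$; hence $2^{\lfloor (r-1)/2\rfloor}k\le\beta_r-k<n$.
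\end{proof}

\begin{lemma}\label{lm:samples}
All samples of all buckets are mutually independent. Each sample of a bucket of size $\alpha$ equals any given active element of that bucket with probability $1/\alpha$.
\end{lemma}

\begin{proof}
Different samples are determined by disjoint sets of independent coins, and fixing the history merely fixes some of these coins. Let $p$ be an active element, and let $1=\alpha_0<\dots<\alpha_s=\alpha$ be the sizes of the successive buckets that have contained it. A sample equals $p$ exactly when its coin chose the part containing $p$ in each of these $s$ merges. These coins were tossed after $p$ arrived, so they are not part of the history. The probability is $\prod_{i=1}^s\alpha_{i-1}/\alpha_i=1/\alpha$.
\end{proof}

\subsection{Sample generation}

Fix $j\in\{0,\dots,k-1\}$. For a given bucket write $R=R_j$ and $Q=Q_j$, let $q$ be the age of $Q$, and put
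\[
\theta=
\begin{cases}
\dfrac{\alpha}{\min(n,\alpha+\beta)} & \text{(sequence-based)},\\[3ex]
\dfrac{\alpha}{\beta}-\mathbf 1[Q\text{ is active}]\cdot\dfrac{\alpha^2}{q(q-1)} & \text{(timestamp-based)}.
\end{cases}
\]
The algorithm can compute $\theta$ in both cases. It generates a sample as follows.

\begin{quote}
\textbf{Scan $j$.} Choose $Z$ uniformly among the active elements of the buffer. Go through the buckets from newest to oldest, and whenever $R$ is active, replace $Z$ by $R$ with probability $\theta$. Return $Z$.
\end{quote}

In the analysis, $m=\min(n,\alpha+\beta)$ is the number of active elements that lie in the given bucket or are newer than it. Of smallness we use only that $\alpha\le n$ in the sequence-based model and $\alpha\le\beta$ in the timestamp-based model.

\begin{lemma}\label{lm:theta}
We have $0\le\theta\le1$ and $E[\theta]=\alpha/m$.
\end{lemma}

\begin{proof}
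In the sequence-based model $\theta=\alpha/m$ and $\alpha\le m$. In the timestamp-based model $q>\beta\ge\alpha$, so $q(q-1)\ge\alpha\beta$ and $0\le\theta\le\alpha/\beta\le1$. The active elements of the bucket have ages $\beta+1,\dots,m$. By Lemma \ref{lm:samples} and the telescoping sum \eqref{eq:tel},
\[
E[\theta]=\frac\alpha\beta-\sum_{q=\beta+1}^m\frac1\alpha\cdot\frac{\alpha^2}{q(q-1)}=\frac\alpha m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:scan}
The scan returns a uniform element of the window.
\end{lemma}

\begin{proof}
If there are no buckets, the buffer contains the window and we are done. Otherwise the whole buffer is active. Assume inductively that $Z$ is uniform on the $\beta$ newest elements when the scan reaches a bucket. Since $R$ and $\theta$ are independent, each of the $m-\beta$ active elements of the bucket becomes $Z$ with probability $\frac1\alpha\cdot\frac\alpha m=\frac1m$. With the remaining probability $\beta/m$, and independently of its value, $Z$ is kept. So $Z$ is now uniform on the $m$ newest elements. This $m$ is the $\beta$ of the next bucket, or the size of the window if no bucket is left.
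\end{proof}

\subsection{Main results}

\begin{theorem}\label{th:with}
A $k$-sample with replacement can be maintained for every nonempty window, using $O(k)$ words in the sequence-based model and $O(k\log(2+n/k))$ words in the timestamp-based model. These bounds hold at all times and for every outcome of the coins. The samples returned for pairwise disjoint windows are mutually independent.
\end{theorem}

\begin{proof}
Run scans $0,\dots,k-1$. They use different samples and fresh coins, so by Lemmas \ref{lm:samples} and \ref{lm:scan} their outputs are independent and uniform. The buffer and each bucket take $O(k)$ words, so Lemma \ref{lm:count} gives the memory bounds.

If a window is disjoint from an earlier one, then all its elements arrived after the earlier query, whose answer is therefore determined by the history. We have shown that the new answer has the same distribution for every history. Hence it is independent of all such earlier answers taken together.
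\end{proof}

For $n\ge2$ the timestamp bound is $O(k\log n)$, as stated in \cite{boz}. The next lemma shows that both bounds are optimal. As in \cite{boz}, it counts stored elements, and an algorithm can return only elements that it has kept.

\begin{lemma}\label{lm:lower}
Let $n\ge k$. Every algorithm that maintains a $k$-sample, with or without replacement, stores $\Omega(k)$ elements in the worst case for sequence-based windows. For timestamp-based windows with $t_0\ge\log_2(n/k)+2$, it stores $\Omega(k\log(2+n/k))$ elements in the worst case at a moment when $n$ elements are active.
\end{lemma}

\section{$\textbf{S}^3$ Algorithm Without Replacement for Both Window Models}\label{sec:without}

We keep the same data structure and change only the query. Suppose that the window has at least $k$ elements, and let $W_j$ be the window without its $j$ newest elements.

\begin{lemma}\label{lm:hide}
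We can generate independent $Z_0,\dots,Z_{k-1}$ such that $Z_j$ is uniform on $W_j$.
\end{lemma}

\begin{proof}
Run scan $j$ with the $j$ newest elements hidden. That is, ignore them in the buffer, and subtract $j$ from every age, from every $\beta$, and from $n$. Since $j<k$, the buffer still has an active element, and smallness gives $\alpha\le n-j$ or $\alpha\le\beta-j$, according to the model. So Lemmas \ref{lm:theta} and \ref{lm:scan} apply to $W_j$. Different scans again use different samples and coins.
\end{proof}

\begin{lemma}[Floyd]\label{lm:floyd}
Start with $S=\emptyset$. For $j=k-1,\dots,0$, add $Z_j$ to $S$ if it is not yet there, and otherwise add the element of age $j+1$. The final $S$ is a uniform $k$-element subset of the window.
\end{lemma}

\begin{theorem}\label{th:without}
For windows with at least $k$ elements, Theorem \ref{th:with} also holds for sampling without replacement.
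\end{theorem}

\begin{proof}
The elements of ages $1,\dots,k$ are in the buffer, so Lemmas \ref{lm:hide} and \ref{lm:floyd} produce the sample with $O(k)$ additional words. It is uniform for every history, which gives independence as before.
\end{proof}

\section{Applications}\label{sec:app}

Theorems \ref{th:with} and \ref{th:without} can be used wherever the samplers of \cite{boz} are used. In addition, timestamp-based smallness does not involve $t_0$, so the horizon need not be fixed in advance.

\begin{corollary}
The timestamp-based structure can return a $k$-sample for any horizon $t_1\le t_0$ named at query time, provided that the shorter window is nonempty (with replacement) or has at least $k$ elements (without replacement).
\end{corollary}

\begin{proof}
Define activity and history using $t_1$, and ignore the buckets whose newest element is then inactive. The remaining buckets are small, and the proofs of Lemmas \ref{lm:samples}--\ref{lm:scan}, \ref{lm:hide} and \ref{lm:floyd} apply unchanged.
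\end{proof}

\appendix
\begin{center}
{\bf APPENDIX}
\end{center}

\noindent\textbf{Lemma \ref{lm:lower}.} \textit{For $n\ge k$, a $k$-sample requires $\Omega(k)$ stored elements for sequence-based windows, and $\Omega(k\log(2+n/k))$ for timestamp-based windows with $t_0\ge\log_2(n/k)+2$.}

\begin{proof}
In a window of size $w\ge k$, a given element belongs to the sample with probability $k/w$ (without replacement) or $1-(1-1/w)^k\ge1-e^{-k/w}$ (with replacement). Both are at least $k/(2w)$. So the sample has at least $k/2$ distinct elements in expectation, which proves the first bound.

For the second we use bursts of geometrically decreasing size, following \cite{boz}. Let $h=\lfloor\log_2(n/k)\rfloor$, and take a stream of just $n$ elements. Burst $0$ consists of the $k$ newest. For $1\le i\le h$, burst $i$ consists of those with ages in $(2^{i-1}k,2^ik]$. Burst $i$ has timestamp $h+1-i$, and any remaining elements have timestamp $0$. At time $h+1$ all $n$ elements are active.

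For $0\le i\le h$, the window at the later time $t_0+h-i$ consists of bursts $0,\dots,i$. It has $w=2^ik$ elements, at least half of them in burst $i$. So its sample contains at least $k/4$ distinct elements of burst $i$ in expectation. All of these were in memory at time $h+1$. Summing over $i$, the expected number of elements stored at that time is at least $(h+1)k/4$.
\end{proof}

\noindent\textbf{Lemma \ref{lm:floyd}.} \textit{Floyd's procedure turns independent uniform elements $Z_j\in W_j$, $0\le j<k$, into a uniform $k$-element subset of the window.}

\begin{proof}
We show by downward induction that, after step $j$, the set $S$ is a uniform $(k-j)$-element subset of $W_j$. Before this step $S$ is a uniform $(k-j-1)$-element subset of $W_{j+1}$, so all possible pairs $(S,Z_j)$ are equally likely. Let $e$ be the element of age $j+1$, so that $W_j=W_{j+1}\cup\{e\}$, and fix $A\subseteq W_j$ with $|A|=k-j$. If $e\in A$, the pairs that produce $A$ are $(A\setminus\{e\},z)$ with $z\in A$. If $e\notin A$, they are $(A\setminus\{z\},z)$ with $z\in A$. Either way there are exactly $k-j$ of them.
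\end{proof}

\end{document}
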